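\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title{Optimal Subspace Codes and $q$-Covering Designs in Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}[2]{\genfrac[]{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\dS}{\mathcal S}

\begin{document}

\begin{abstract}
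Let $\cA_q(n,d,k)$ be the largest number of $k$-dimensional subspaces of $\F_q^n$ at pairwise distance at least $d=2(k-t+1)$. This number is of order $q^{tn}$. For large $n$, it is known exactly when $n$ satisfies the divisibility conditions for a $q$-Steiner system. We treat all large $n$. For every $q$ and all $2\leq t<k$, we prove that the Johnson bound, which is expressed in terms of partial spreads, is attained up to $O(q^{(t-2)n})$. In general, this error cannot be reduced. For $t=2$, the error is a constant that eventually depends only on a residue class of $n$. The same results hold for $q$-covering designs and the Sch\"onheim bound.
\end{abstract}

\maketitle

\section{Introduction}

Consider a collection of $k$-subsets of an $n$-set. It is a \emph{packing} if each $t$-subset lies in at most one member, and a \emph{covering} if each $t$-subset lies in at least one. A collection with both properties is a Steiner system. Most values of $n$ admit no Steiner system, and one then asks for the largest packing and the smallest covering. For $t=2$ and large $n$, Chee, Colbourn, Ling, and Wilson~\cite{CCLW} showed that the bounds of Johnson and Sch\"onheim are correct up to an additive constant.

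Replacing subsets by subspaces of $\F_q^n$ leads to $q$-packings, $q$-covering designs, and $q$-Steiner systems $\dS_q[t,k,n]$. Put $\delta=k-t+1$. A $q$-packing is the same thing as a subspace code of constant dimension $k$ and minimum distance at least $2\delta$. Such codes correct errors in network coding~\cite{KK08}, and the central problem about them is to determine their maximum size $\cA_q(n,2\delta,k)$. Let $\cC_q(n,k,t)$ be the minimum size of a $q$-covering design. Write $[j]=(q^j-1)/(q-1)$, and let $\G nk$ be the $q$-binomial coefficient. Counting the members through each $(t-1)$-subspace gives the Johnson and Sch\"onheim bounds~\cite{EV11a,EV11b,XF}:
\begin{equation}\label{johnson}
\begin{split}
\cA_q(n,2\delta,k)&\leq \frac{\G n{t-1}}{\G k{t-1}}\,\cA_q(n-t+1,2\delta,\delta),\\
\cC_q(n,k,t)&\geq \frac{\G n{t-1}}{\G k{t-1}}\left\lceil\frac{[n-t+1]}{[\delta]}\right\rceil .
\end{split}
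\end{equation}
Here $\cA_q(n-t+1,2\delta,\delta)$ is the maximum size of a partial spread.

Blackburn and Etzion~\cite{BE} proved that both bounds hold with equality up to $o(q^{tn})$. Braun, Etzion, \"Osterg{\aa}rd, Vardy, and Wassermann~\cite{BEOVW} found the first nontrivial $q$-Steiner systems with $t\geq2$, and so determined $\cA_2(13,4,3)$. Keevash, Sah, and Sawhney~\cite{KSS} then proved that $q$-Steiner systems exist for all large $n$ that satisfy the divisibility conditions.

For the remaining $n$, which are the majority, one can lift a smaller $q$-Steiner system by a rank-metric code as in~\cite{SKK}. This leaves an error $O(q^{(t-1)n})$, and we know of no better general estimate. That error is as large as the whole effect of the partial spreads in \eqref{johnson}, so it leaves the second term of the expansion undetermined. We determine that term for all parameters.

\begin{theorem}\label{main}
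Fix a prime power $q$ and integers $2\leq t<k$. As $n\to\infty$, both bounds in \eqref{johnson} are attained up to $O(q^{(t-2)n})$.
\end{theorem}

For $t=2$, the error is bounded, and more is true.

\begin{theorem}\label{periodic}
Let $t=2$. There is an integer $N=N(q,k)$ such that, for all large $n$, the difference between the two sides of each bound in \eqref{johnson} depends only on $n$ modulo $N$.
\end{theorem}

Here is the idea of the proof. To approach the Johnson bound, the uncovered $t$-subspaces through almost every $(t-1)$-subspace must form the set of holes of an optimal partial spread. These sets are not known in general, so we show that \emph{every} finite point set can be made to appear at all $(t-1)$-subspaces at once. We then write $\F_q^n=Y\oplus H$, with $\dim H$ bounded, and use~\cite{KSS} to cut $Y$ into subspaces of bounded dimension. Over each of them, we first solve the resulting problem with signed multiplicities, and then remove the signs by linear algebra.

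As a consequence, we obtain explicit two-term formulas in many cases, among them all codes of distance $4$. We also obtain an embedding theorem for $q$-Steiner systems. Our results concern large $n$ only, and do not settle the existence of $\dS_q[2,3,7]$.

Section~\ref{sec:lifts} sets up notation and recalls the results we need. Sections~\ref{sec:signed} and~\ref{sec:absorb} produce signed decompositions and turn them into true ones. Section~\ref{sec:links} constructs the set of subspaces to be left uncovered. Theorems~\ref{main} and~\ref{periodic} are proved in Section~\ref{sec:proof}. Consequences appear in Section~\ref{sec:related} and open problems in Section~\ref{sec:conc}.

\section{Lifts of subspaces}\label{sec:lifts}

Throughout, $q$ is a power of the prime $p$, and $t,k,\delta$ are fixed. Spaces are over $\F_q$ unless stated otherwise. A \emph{point} is a $1$-space and a \emph{block} is a $k$-space.

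An \emph{$s$-vector} on a space $V$ is a finitely supported integer-valued function on its $s$-subspaces. Sets are identified with their indicator functions, and $\partial U$ is the set of $t$-subspaces of $U$. We write $J\leq1$ if all entries of $J$ are at most~$1$. The \emph{total} of $J$ is the sum of its entries. The \emph{link} of $J$ at a subspace $R$ is the vector $T/R\mapsto J(T)$ on $V/R$, and the total of this link is the \emph{degree} of $J$ at~$R$. A \emph{copy} of $J$ is its image under an injective linear map of $V$.

In a direct sum $X\oplus H$, we call $X$ the \emph{base} and $H$ the \emph{fiber}. A subspace $U$ is \emph{horizontal} if $U\cap H=0$. It is then the graph of a linear map on its projection $\bar U\subseteq X$, and is called a \emph{lift} of $\bar U$. Let $L_s(X,H)$ be the set of horizontal $s$-spaces. A vector is horizontal if it is supported on horizontal subspaces, and a copy is horizontal if the injection defining it has horizontal image. A $t$-vector is \emph{decomposable} if it is a sum of vectors $\partial B$, where the $B$ are horizontal blocks.

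A map $\phi\in\Hom(X,H)$ acts on $X\oplus H$ by the \emph{translation} $(x,u)\mapsto(x,u+\phi(x))$. For a set $C$ of such maps, put $CJ=\sum_{\phi\in C}\phi J$. We say that $C$ is \emph{$s$-exact} if restriction $C\to\Hom(S,H)$ is a bijection for every $s$-space $S\subseteq X$. Translates and direct products of $s$-exact sets are $s$-exact. If $C\subseteq\Hom(X,H')$ is $s$-exact, then
\begin{equation}\label{layers}
L_s(X,H\oplus H')=\bigsqcup_{\phi\in C}\phi\,L_s(X,H).
\end{equation}

Exact sets are supplied by the codes of Delsarte~\cite{Del} and Gabidulin~\cite{Gab}. Embed $X$ in a finite field $K\supseteq\F_q$. For $U\subseteq X$, put $U_K=U\otimes K$, and identify $\Hom(U,K)$ with the $K$-dual of $U_K$. Let $\tau_i(x)=x^{q^i}$. A nonzero $K$-linear combination of $\tau_0,\dots,\tau_{s-1}$ has fewer than $q^s$ roots, so these maps form a basis of the dual of $S_K$ for every $s$-space $S$. Hence their $K$-span $\cG_s$ is $s$-exact. In particular, $s$-exact sets exist whenever $\dim H\geq\dim X\geq s$. If $U^{(s)}$ denotes the common kernel of $\tau_0,\dots,\tau_{s-1}$ in $U_K$, then
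\begin{equation}\label{kernels}
\dim_K U^{(s)}=\max(\dim U-s,0),\qquad U^{(s)}\cap W^{(s)}=(U\cap W)^{(s)}.
\end{equation}

We are free to enlarge $K$, and will do so to make generic choices. If $u_1,\dots,u_r$ are nonzero, pairwise nonproportional vectors in a $K$-space, then the rational functions $\ell\mapsto1/\ell(u_i)$ on the dual space are linearly independent, because their poles differ. Moreover, finitely many rational functions that are independent over $\F_q$ take independent values at some point over a finite extension of $K$.

The one deep result that we use is the following.

\begin{theorem}[Keevash, Sah, and Sawhney~\cite{KSS}]\label{kss}
Fix $q$ and $1\leq s<r$. If $z$ is large and $\G{r-i}{s-i}$ divides $\G{z-i}{s-i}$ for $0\leq i<s$, then $\dS_q[s,r,z]$ exists.
\end{theorem}

Counting cyclotomic factors shows that these conditions hold if $z\equiv s-1\pmod{r!}$. We say that a statement holds \emph{for $s$-suitable $z$} if, for some $N$, it holds for all large $z\equiv s-1\pmod N$. Thus $\dS_q[s,r,z]$ exists for $s$-suitable $z$. Also, any given integer prime to $p$ divides $[z-s+1]$ for $s$-suitable $z$. It therefore divides all of $\G{z-i}{s-i}$, $0\leq i<s$, for $s$-suitable $z$.

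\section{Signed decompositions}\label{sec:signed}

In this section, the base $X_\infty$ and the fiber $H_\infty$ have countably infinite dimension. The quotient of $X_\infty\oplus H_\infty$ by a finite-dimensional horizontal subspace is again of this form. Let $\cP$ be a nonempty set of $s$-subspaces of a finite-dimensional space. Let $\cL(\cP)$ and $\cL_p(\cP)$ be the spans of the horizontal copies of $\cP$ over $\Z$ and over $\Z[1/p]$. Both are preserved by translations and by projection to the base. When $\cP=\partial B$ for a block $B$, we write simply $\cL$ and $\cL_p$.

We first work away from $p$. Related results for the incidence matrices of subspaces are in~\cite{FY,RCS}.

\begin{lemma}\label{away}
Let $s\geq1$, and let $\cP'$ be a nonempty link of $\cP$ at a point. Suppose that $N'T'\in\cL_p(\cP')$ for all horizontal $(s-1)$-spaces $T'$. Let $N$ be the largest divisor of $N'|\cP|$ prime to $p$.
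\begin{enumerate}
\item $NT\in\cL_p(\cP)$ for all horizontal $s$-spaces $T$.
\item Let $J$ be a horizontal $s$-vector whose links at horizontal points lie in $\cL_p(\cP')$. If $N$ divides the total of $J$, then $J\in\cL_p(\cP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\equiv$ for congruence modulo $\cL_p(\cP)$. Let $J$ be any horizontal $s$-vector whose links at horizontal points lie in $\cL_p(\cP')$. For each point $x$ of the base, we can cancel the links at the lifts of $x$ by copies of $\cP$. This gives a vector $J_x\equiv J$ that vanishes on all $T$ with $x\subseteq\bar T$. We take $J_x=J$ for all but finitely many $x$. Let $X\oplus H$ be finite-dimensional and contain the supports of all these vectors.

Adjoin a $p$-th root of unity to $\Z[1/p]$. This is a free extension, so it does not affect congruences. The characters $\chi$ of $\Hom(X,H)$ correspond to tensors in $X\otimes H^*$. Let $e_\chi$ be the idempotent of $\chi$, and let $R$ be the least subspace such that $R\otimes H^*$ contains the tensor of $\chi$. If $R\not\subseteq\bar T$, then $\chi$ is nontrivial on the stabilizer of $T$, so $e_\chi T=0$. If $\chi\neq1$, a point $x\subseteq R$ thus gives $e_\chi J\equiv e_\chi J_x=0$.

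Hence $J\equiv e_1J$, and the class of $J$ is invariant under translations. The projection $\bar J$ satisfies the same hypothesis and $e_1\bar J=e_1J$, so $J\equiv\bar J$. We may therefore assume that $J$ is a vector on $X$.

Let $g_1,g_2\colon X\to X_\infty$ be injections with independent images. Take an injection $\phi\colon X\to H_\infty$. We carry the relation $J\equiv\phi J$ into the base by an injection that sends $x$ to $g_1x$ and $\phi(x)$ to $g_2x$. This gives $g_1J\equiv(g_1+g_2)J$, and by symmetry $g_1J\equiv g_2J$. It follows that $gJ\equiv J$ for every injection $g\colon X\to X_\infty$.

Applied to $J=N'T$, this shows that the class of $N'T$ does not depend on $T$. Hence $N'|\cP|T\equiv N'\cP\equiv0$, which proves (1).

For (2), suppose that $J\not\equiv0$. By (1), there is a linear function $c$ with values in $\Z/N\Z$ that vanishes on $\cL_p(\cP)$ but not on $J$. Take a subspace $\F_q^r\subseteq X_\infty$ with $r$ large. Let $c^*$ be the average of $c$ over the unitriangular group of $\F_q^r$, which is a $p$-group. Then $c^*(gJ)=c(J)$ for every injection $g\colon X\to\F_q^r$.

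The value $c^*(T)$ depends only on the set of $s$ pivot positions of $T$. By Ramsey's theorem, $c^*$ is therefore constant on the $s$-subspaces of some coordinate subspace of dimension $\dim X$. Mapping $X$ onto that subspace shows that $c(J)$ is a multiple of the total of $J$. So $c(J)=0$, a contradiction.
\end{proof}

For $s=0$, we have $\cL(\cP)=\Z$. We may thus apply Lemma~\ref{away} repeatedly to the links of $J$, at subspaces of decreasing dimension.

\begin{corollary}\label{degrees}
For each $\cP$, there is an integer $N$ prime to $p$ with the following property. A horizontal $s$-vector lies in $\cL_p(\cP)$ if its degrees at all subspaces of dimension less than $s$ are divisible by $N$. For $\cP=\partial B$, the condition in dimension $t-1$ may be replaced by the condition that each link at a horizontal $(t-1)$-space is an integer combination of horizontal $\delta$-spaces.
\end{corollary}

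We identify a subspace with its set of points, and call two $1$-vectors \emph{equivalent} if they differ by an integer combination of $\delta$-spaces, horizontal or not.

\begin{lemma}\label{equiv}
\begin{enumerate}
\item If $W\subseteq U$, $\dim W\geq\delta$, and $\delta$ divides $\dim U/W$, then the points of $U$ outside $W$ can be partitioned into $\delta$-spaces. Hence any two subspaces whose dimensions are at least $\delta$ and congruent modulo $\delta$ are equivalent.
\item A horizontal $1$-vector that is equivalent to zero is an integer combination of horizontal $\delta$-spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is due to Beutelspacher~\cite{Beu}. In codimension $\delta$, take the graphs of a $1$-exact subset of $\Hom(\F_q^\delta,W)$, and then iterate.

For (2), let $\pi$ be the quotient map from horizontal $1$-vectors to their classes modulo horizontal $\delta$-spaces. It suffices to extend $\pi$ to all points so that it kills all $\delta$-spaces. Given a point $h\subseteq H_\infty$, choose a $\delta$-space $B$ with $B\cap H_\infty=h$, and put $\pi(h)=-\pi(B-h)$.

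Suppose that $B'$ is another choice and that $(B+B')\cap H_\infty=h$. Enlarge $B+B'$ to a space $U$ of dimension divisible by $\delta$ with $U\cap H_\infty=h$. Spreads of $U$ through $B$ and through $B'$ show that $\pi(B-h)=\pi(U-h)=\pi(B'-h)$. Any two choices can be compared in this way with a third, spanned by $h$ and new vectors of the base. So $\pi(h)$ is well defined, and $\pi$ kills each $\delta$-space that meets $H_\infty$ in at most a point.

Now let $B$ be any $\delta$-space. Enlarge it to a $\delta^2$-space $U$ with $U\cap H_\infty=B\cap H_\infty$. A spread through $B$ shows that $\pi(B)=\pi(U)$. Identify $U$ with $(\F_{q^\delta})^\delta$ so that $U\cap H_\infty\subseteq\F_q^\delta$. Each one-dimensional $\F_{q^\delta}$-subspace meets $\F_q^\delta$ in at most a point, and these subspaces form a spread. Hence $\pi(U)=0$.
\end{proof}

There are further obstructions at the prime $p$. We do not need to know what they are, since summing over an exact set removes them.

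\begin{proposition}\label{balance}
There is an integer $N$ prime to $p$ with the following property. Let $J$ be a horizontal $t$-vector on a finite-dimensional space $X\oplus H$. Suppose that its links at horizontal $(t-1)$-spaces are equivalent to zero, and that its degrees at subspaces of smaller dimension are divisible by $N$. Then $CJ\in\cL$ for some new fiber $H'$ and some $(t-1)$-exact set $C\subseteq\Hom(X,H')$.
\end{proposition}

\begin{proof}
Let $y$ be the class of $J$ modulo $\cL$. By Corollary~\ref{degrees} and Lemma~\ref{equiv}(2), we have $p^ay=0$ for some $a$. For each $(t-1)$-space $S$ in the base, Lemma~\ref{equiv}(2) also gives a vector $J_S$ in the class $y$ that vanishes on all $T$ with $S\subseteq\bar T$. We take $J_S=J$ if $S\not\subseteq X$. Enlarge $X$ so that all these vectors lie over it. An exact set for the larger space will restrict to one for the original space.

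Let $\nu$ be the number of $t$-subspaces of $X$, and embed $X$ in a field $K$. Put $H'=K^{a+\nu}$ and $G=\Hom(X,H')$. Let $C=C_1\times\dots\times C_{a+\nu}$, where $C_i$ is $\cG_{t-1}$ in the $i$-th coordinate. For $R\subseteq X$, let $G_R$ be the group of maps in $G$ that vanish on $R$.

For a set $\cT$ of $t$-subspaces of $X$, let $I_\cT$ be the ideal of $\Z[G]$ that annihilates all lifts of the $t$-subspaces of $X$ not in $\cT$. Put $M_j=\sum_{|\cT|\leq j}I_\cT\,y$. Then $M_0=0$ and $M_\nu=\Z[G]y$. We claim that, for $j\geq1$,
\begin{equation}\label{filtration}
C_iM_j\subseteq pM_j+M_{j-1}.
\end{equation}

Let $|\cT|=j$, and let $R$ be the intersection of the members of $\cT$. If $R$ contains a $(t-1)$-space $S$, then $I_\cT J_S=0$, so $I_\cT\,y=0$. Otherwise, $C_i\cap G_R$ is a nontrivial $p$-group. Now $G_R=\sum_{T\in\cT}G_T$, and $(\phi-1)I_\cT\subseteq I_{\cT\setminus\{T\}}$ for $\phi\in G_T$. So $G_R$ acts trivially on $I_\cT\,y$ modulo $M_{j-1}$. Summing over the cosets of $C_i\cap G_R$ in $C_i$ proves \eqref{filtration}.

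Applying \eqref{filtration} $a+\nu$ times gives $Cy\in p^aM_\nu=0$.
\end{proof}

\section{Removal of the signs}\label{sec:absorb}

From now on, all spaces are finite-dimensional. In this section, $X$ has dimension $m\geq3k$, and $\dS_q[t,k,m]$ exists. By symmetry, such a system can be chosen to contain any given block. Lifting each of its blocks by a $t$-exact set shows that $L_t(X,H)-\partial B$ is decomposable whenever $\dim H\geq k$ and $B$ is a horizontal block.

The next lemma is a form of the elimination step used by Keevash~\cite{Kee} and in~\cite{KSS}.

\begin{lemma}\label{eliminate}
Let $B_1,B_2$ be horizontal blocks in $V=X\oplus H$ that contain a $t$-space $T$. After enlarging the fiber, there is a set $\Omega$ of horizontal $t$-spaces, none contained in $V$, such that $\Omega+\partial B_i-T$ is decomposable for $i=1,2$.
\end{lemma}

\begin{proof}
Assume first that $\bar B_1\cap\bar B_2=\bar T$. Add three $m$-dimensional summands $H_1,H_2,H_3$ to the fiber. For $i=1,2$, let $B_i'$ be the graph of a map $B_i\to H_i$ with kernel $T$, and let $\Omega_i=L_t(B_i,H_i)$. Translates of a $t$-exact set show that $\Omega_i-\partial B_i$ and $\Omega_i-\partial B_i'$ are decomposable.

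Let $Y$ be the sum of $B_1'$, $B_2'$, and the graph of an injection from a complement of $\bar B_1+\bar B_2$ in $X$ into $H_3$. Then $Y$ is a horizontal $m$-space, so $\partial Y-\partial B_i'$ is decomposable. Also $Y\cap(V+H_i)=B_i'$. Therefore
\[
\Omega=(\Omega_1-\partial B_1)+(\Omega_2-\partial B_2)+(\partial Y-\partial B_1'-\partial B_2'+T)
\]
is a set with no member in $V$. We have
\[
\Omega+\partial B_1-T=(\Omega_1-\partial B_1')+(\Omega_2-\partial B_2)+(\partial Y-\partial B_2'),
\]
which is decomposable. The same holds for $B_2$.

In general, enlarge the fiber and choose a horizontal block $B_0$ with $B_0\cap V=T$ and $\bar B_0\cap(\bar B_1+\bar B_2)=\bar T$. Apply the first case to $B_1,B_0$ and then to $B_0,B_2$, using new summands each time. If $\Omega'$ and $\Omega''$ are the resulting sets, take $\Omega=\Omega'+\Omega''+\partial B_0-T$.
\end{proof}

\begin{lemma}\label{embed}
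Let $\Psi$ be a $q$-packing of horizontal blocks in $X\oplus H$, where $\dim H\geq k$. For some $H'$, there is a decomposition of $L_t(X,H\oplus H')$ that contains $\Psi$.
\end{lemma}

\begin{proof}
Embed $V=X\oplus H$ in a field $K$, and put $H'=V^{(t)}$. For every $t$-space $T\subseteq V$, we have $V_K=T_K\oplus H'$. Hence the $K$-linear projections $\theta$ of $V_K$ onto $H'$ form a $t$-exact subset of $\Hom(V,H')$. They partition $L_t(X,H\oplus H')$ into layers, one for each $\theta$, and each layer is a copy of $L_t(X,H)$.

For $B\in\Psi$, let $\Theta_B$ be the set of projections whose kernel lies in $B_K$. Their restrictions to $B_K$ are precisely the projections of $B_K$ onto $B^{(t)}$. So their graphs over $B$ decompose $L_t(B,B^{(t)})$. The sets $\Theta_B$ are pairwise disjoint, because the kernels have dimension $t$, while distinct members of $\Psi$ meet in dimension less than $t$.

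Decompose every layer. If $\theta\in\Theta_B$, do this so that the graph of $\theta$ over $B$ is used. The resulting decomposition contains a decomposition of each $L_t(B,B^{(t)})$, and these sets are disjoint. Replace each of these decompositions by a translate that contains $B$.
\end{proof}

\begin{proposition}\label{absorb}
Let $J\leq1$ be an integer combination of vectors $\partial B$, where the $B$ are horizontal blocks in $X\oplus H$. For every $H'$ of sufficiently large dimension, there is a $(t-1)$-exact set $C\subseteq\Hom(X,H')$ such that
\[
L_t(X,H\oplus H')-CJ
\]
is decomposable.
\end{proposition}

\begin{proof}
Write $J=J^+-J^-$, with given decompositions of $J^+$ and $J^-$. If $J^+(T)\geq2$, then $T$ lies in a block $B_1$ of $J^+$ and in a block $B_2$ of $J^-$. Replace each $B_i$ by a decomposition of $\Omega+\partial B_i-T$, as in Lemma~\ref{eliminate}. This preserves $J$, lowers $J^+(T)$ by one, and otherwise adds only new entries equal to $1$. After finitely many steps, the blocks of $J^+$ form a $q$-packing.

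By Lemma~\ref{embed}, $L_t(X,H\oplus H_1)-J$ is then decomposable for some $H_1$. By \eqref{layers}, we may enlarge $H_1$. So assume that $H_1=K$ is a field containing $X$.

Let $K'$ be the extension of $K$ of degree $t$, with basis $\xi_0,\dots,\xi_{t-1}$. Define
\[
C_0=\Bigl\{\sum_{i<t}a_i\tau_i\ :\ a_i\in K',\ \sum_{i<t}\xi_ia_i=0\Bigr\}.
\]
The equation has no nonzero solution in $K^t$. By counting dimensions, its solution space is a complement of $K^t$ in $(K')^t$. Thus $\Hom(T,K')$ is the direct sum of $\Hom(T,K)$ and the restriction of $C_0$, for every $t$-space $T\subseteq X$. In other words,
\[
L_t(X,H\oplus K')=\bigsqcup_{\phi\in C_0}\phi\,L_t(X,H\oplus K).
\]
Hence $L_t(X,H\oplus K')-C_0J$ is decomposable.

The maps $\sum_{i<t}a_i\tau_i$ that vanish on a given $(t-1)$-space are the $K'$-multiples of one nonzero map with coefficients in $K$. That map is not in $C_0$. As $C_0$ has dimension $t-1$ over $K'$, it is $(t-1)$-exact.

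Finally, if $\dim H'\geq\dim K'+m$, write $H'=K'\oplus K''$, where $K''$ is a field containing $X$. Take $C=C_0\times\cG_{t-1}$, and apply \eqref{layers} to the $t$-exact set $\cG_t\supseteq\cG_{t-1}$ in $\Hom(X,K'')$.
\end{proof}

\section{Vectors with prescribed links}\label{sec:links}

We now construct the $t$-spaces that will remain uncovered. The first lemma uses the fiber to reduce the index of a design to $1$, as Wilson did for sets~\cite{Wil}.

\begin{lemma}\label{tile}
Let $\cP$ be a nonempty finite set of $s$-spaces, $s\geq1$. For $s$-suitable $z$ and $\dim Z=z$, there is a fiber $A$ such that $L_s(Z,A)$ is a disjoint union of horizontal copies of $\cP$.
\end{lemma}

\begin{proof}
Write $\Sigma(Z)$ for the set of all $s$-subspaces of $Z$. By Corollary~\ref{degrees}, there are a space $Z_0$ with $\dim Z_0>s$ and an integer $a$ such that $p^a\Sigma(Z_0)$ is an integer combination of copies of $\cP$. These copies lie in some space $Z_1\supseteq Z_0$. If $z\geq\dim Z_1$, the relation can be reproduced inside $Z$ for each member of an $\dS_q[s,\dim Z_0,z]$. So $p^a\Sigma(Z)$ is an integer combination of copies of $\cP$ in $Z$.

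The sum of all copies of $\cP$ in $Z$ is $\lambda\Sigma(Z)$ for some $\lambda>0$. After increasing $a$, there are arbitrarily large $b$ with $p^b\equiv p^a\pmod\lambda$. Adding $(p^b-p^a)/\lambda$ times the sum of all copies, we obtain a list of copies in which each $s$-space occurs exactly $p^b$ times. Label the occurrences of each $s$-space bijectively by $\F_p^b$.

Embed $Z$ in a field $K$. For each $s$-space $S$, let $u_S$ span $S^{(s-1)}$. By \eqref{kernels}, these vectors are pairwise nonproportional. After enlarging $K$, we can choose functionals $\ell',\ell$ on $Z_K$ such that the elements $\ell'(u_S)/\ell(u_S)$ are defined and independent over $\F_p$. Put $v_S=u_S/\ell(u_S)$ and $A=K^b$. Give the lift $\phi\colon S\to A$ the \emph{color} $\Tr\phi(v_S)\in\F_p^b$, where the trace to $\F_p$ is taken in each coordinate.

Consider a copy in the list, with labels $\gamma_S$. By independence, there is a $\beta\in A$ such that $\Tr(\beta\ell'(v_S))=\gamma_S$ for all its members $S$. Lift the copy by all the maps
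\[
\beta\ell'+\alpha\ell+\sum_{i<s-1}a_i\tau_i,\qquad \alpha,a_i\in A,\quad\Tr\alpha=0.
\]
The functionals $\ell,\tau_0,\dots,\tau_{s-2}$ form a basis of the dual of $S_K$. So these lifts cover each lift of $S$ of color $\gamma_S$ exactly once, and no other lift of $S$. Doing this for every copy in the list proves the lemma.
\end{proof}

Let $f$ be any $1$-vector on a nonzero space, and identify that space with a field~$F$. Regard $Z_0=F^t$ as a space over $\F_q$. Call a subspace of $Z_0$ \emph{free} if its bases are linearly independent over $F$.

\begin{lemma}\label{thin}
There are a fiber $K$ and a horizontal $t$-vector $E$ on $Z_0\oplus K$ with the following property. The link of $E$ at a horizontal $(t-1)$-space is a copy of $f$ if its projection is free, and is zero otherwise.
\end{lemma}

\begin{proof}
In this proof, $S$ and $T$ denote free subspaces of $Z_0$ of dimensions $t-1$ and~$t$. Every $(t-1)$-subspace of such a $T$ is free. Let $h_T\in F^*$ be the determinant of a fixed basis of $T$.

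Completing a fixed basis of $S$ and taking the determinant gives a linear surjection $Z_0/S\to F$. Use it as the first coordinate of an identification $Z_0/S=F\oplus D$, where $D$ does not depend on $S$. For $S\subset T$, the point $T/S$ is spanned by a unique vector $(h_T,\epsilon_{S,T})$. Put $\Gamma=\Hom(F,D)$. For $\gamma\in\Gamma$, the points of the graph of $\gamma$ are the $T/S$ with $\gamma(h_T)=\epsilon_{S,T}$. We shall assign one such graph to every lift of $S$.

Embed $Z_0$ in a field $K$, and put $Q=Z_0^{(t-2)}$. Let $u_S$ span $S^{(t-2)}$. By \eqref{kernels}, the $u_S$ are pairwise nonproportional, and the two-dimensional spaces $T^{(t-2)}$ are distinct. Enlarging $K$, choose an alternating $K$-bilinear form $\omega$ on $Q$ that is nonzero on each $T^{(t-2)}$. Fix one $S_T\subset T$ for every $T$.

We claim that the rational functions
\begin{equation}\label{curvature}
\ell\longmapsto\frac{\omega(u_{S_T},u_S)}{\ell(u_{S_T})\,\ell(u_S)},\qquad S\subset T,\quad S\neq S_T,
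\end{equation}
on the dual of $Q$ are linearly independent. Given a linear relation and a fixed $S$, multiply the relation by $\ell(u_S)$ and restrict it to $\ell(u_S)=0$. Only terms with $T\supset S$ survive. Those from a given $T$ become multiples of $1/\ell(w_T)$, where $u_S$ and $w_T$ span $T^{(t-2)}$. The $w_T$ are pairwise nonproportional modulo $u_S$, so the contribution of each $T$ vanishes separately. If $S\neq S_T$, that contribution is a nonzero multiple of the coefficient of the pair $(S,T)$. This proves the claim.

Enlarge $K$ again, and fix an $\ell$ at which the values \eqref{curvature} are independent over $\F_q$. Put $v_S=u_S/\ell(u_S)$. There is then an $\F_q$-linear map $\rho\colon K\to\Gamma$ such that
\begin{equation}\label{rho}
\rho\bigl(\omega(v_{S_T},v_S)\bigr)(h_T)=\epsilon_{S,T}-\epsilon_{S_T,T}\qquad\text{for all }S\subset T.
\end{equation}

Call a lift $\phi\colon T\to K$ \emph{good} if
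\[
\ell(u)\phi(u')-\ell(u')\phi(u)=\omega(u,u')\qquad\text{for all }u,u'\in T^{(t-2)}.
\]
A good lift satisfies $\phi(v_S)-\phi(v_{S_T})=\omega(v_{S_T},v_S)$. By \eqref{rho}, the condition
\begin{equation}\label{select}
\rho(\phi(v_S))(h_T)=\epsilon_{S,T}
\end{equation}
therefore holds either for all $S\subset T$ or for none. Let $E$ take the value $f(\langle h_T\rangle)$ on the good lifts of $T$ that satisfy \eqref{select}, and the value $0$ elsewhere.

Now fix a lift $\psi\colon S\to K$. We have $(Z_0)_K=S_K+Q$ and $S_K\cap Q=Kv_S$. So $\psi$ extends to a functional $\hat\psi$ on $(Z_0)_K$ by the rule
\[
\hat\psi(u)=\ell(u)\psi(v_S)+\omega(v_S,u)\qquad(u\in Q).
\]
Since $T_K=S_K+T^{(t-2)}$, the only good lift of $T\supset S$ that extends $\psi$ is $\hat\psi|_T$. It satisfies \eqref{select} exactly when $T/S$ lies in the graph of $\gamma=\rho(\psi(v_S))$. Thus the link of $E$ at this lift of $S$ is the image of $f$ under the linear injection $h\mapsto(h,\gamma(h))$, followed by lifting along $\hat\psi$.
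\end{proof}

\begin{proposition}\label{links}
Let $f$ be a $1$-vector. For $(t-1)$-suitable $z$ and $\dim Z=z$, there are a fiber $A$ and a horizontal $t$-vector $E$ on $Z\oplus A$ whose link at every horizontal $(t-1)$-space is a copy of $f$.
\end{proposition}

\begin{proof}
By Lemma~\ref{tile}, partition some $L_{t-1}(Z,A_1)$ into horizontal copies of the set of free $(t-1)$-subspaces of $Z_0$. Each copy is given by an injection $Z_0\to Z\oplus A_1$. Extend it by the identity of $K$, and apply it to the vector of Lemma~\ref{thin}. The sum of the images is the required vector, with $A=A_1\oplus K$.
\end{proof}

\section{Construction of the codes and coverings}\label{sec:proof}

For $j\geq\delta$, let
\[
\mu^+(j)=[j]-[\delta]\,\cA_q(j,2\delta,\delta),\qquad \mu^-(j)=[\delta]\,\cC_q(j,\delta,1)-[j].
\]
These are the number of holes of an optimal partial spread and the excess of an optimal covering of points. By Lemma~\ref{equiv}(1), $\mu^\pm(j+\delta)\leq\mu^\pm(j)$. So both are eventually constant on each residue class modulo $\delta$. It is known that $\cC_q(j,\delta,1)=\lceil[j]/[\delta]\rceil$; see~\cite{EV11b}.

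For each residue class, fix a space $F$ whose dimension lies in that class and is large enough for these limits to be attained. Let $f^+$ be the set of holes of an optimal partial spread of $F$. Let $f^-$ be the negative of the excess function of an optimal covering of $F$. Then $f^\pm\leq1$, the total of $f^\pm$ is $\pm\mu^\pm$, and $f^\pm$ is equivalent to $F$.

A \emph{task} is a pair $(P,f)$, where $P$ is a subspace of the fiber and one of the following holds:
\begin{itemize}
\item $\dim P=\delta$ and $f=0$;
\item $\delta\leq\dim P<2\delta$, and $f$ is $f^+$ or $f^-$ for the residue class of $\dim P$.
\end{itemize}
There are finitely many tasks up to isomorphism. By Lemma~\ref{equiv}(1), every copy of $f$ is equivalent to $P$.

Let $P\subseteq H$, and let $c$ be a point of $X$. Call a horizontal $(t-1)$-space of $X\oplus H$ \emph{active} if its projection does not contain $c$. A \emph{solution with center $c$} consists of a set $\cB$ of blocks, each meeting $H$ in a point of $P$, and a horizontal $t$-vector $E$, such that:
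\begin{enumerate}
\item[(S1)] The $t$-spaces that meet $H$ and lie in a member of $\cB$ are precisely the spaces $S+h$, with $S$ active and $h$ a point of $P$. Each lies in only one member.
\item[(S2)] The link of $E$ is a copy of $f$ at each active space, and is zero at every other horizontal $(t-1)$-space.
\item[(S3)] The vector $J=E+\sum_{B\in\cB}\bigl(\partial B\cap L_t(X,H)\bigr)$ satisfies $J\leq1$.
\end{enumerate}
A solution \emph{without center} is defined in the same way, with all horizontal $(t-1)$-spaces active. A solution is \emph{balanced} if $J$ is an integer combination of vectors $\partial B$ for horizontal blocks $B$ of $X\oplus H$.

If $C\subseteq\Hom(X,H')$ is $(t-1)$-exact, then the translates of a solution by $C$ together form a solution with fiber $H\oplus H'$. Its vector is $CJ$, and it is balanced if the original solution is. We call this \emph{extending} the solution by $C$.

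\begin{lemma}\label{solve}
For $t$-suitable $m$ and $\dim X=m$, every task has a balanced solution with any given center, provided that $\dim H$ is sufficiently large.
\end{lemma}

\begin{proof}
Let $Z$ have $(t-1)$-suitable dimension $z$. Take an $\dS_q[t-1,k-1,z]$ on $Z$, and a vector $E_0$ on $Z\oplus A_1$ as in Proposition~\ref{links}. Put $A=A_1\oplus A_2\oplus K$, where $A_2\supseteq P$ has dimension greater than $z$, and $K$ is a large field containing $Z$. Let $E$ be obtained from $E_0$ by translating by a $(t-1)$-exact subset of $\Hom(Z,A_2)$ and by $\cG_{t-1}$.

For the points $h$ of $P$, choose distinct elements $\beta_h\in K^*$ and $(t-1)$-exact sets $C_h\subseteq\Hom(Z,(A_1\oplus A_2)/h)$. Lift the members of the $q$-Steiner system to $Z\oplus A/h$ by the maps in $C_h\times(\beta_h\tau_{t-1}+\cG_{t-1})$. Let $\cB$ consist of the preimages of all these lifts in $Z\oplus A$.

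This is a solution without center. Properties (S1) and (S2) follow from exactness. For (S3), two blocks through the same $h$ share no horizontal $t$-space, by (S1). The contributions of different $h$, and that of $E$, have disjoint supports, because their $K$-components on a $t$-space have different coefficients of $\tau_{t-1}$.

Let $S$ be a horizontal $(t-1)$-space, and let $B_h\in\cB$ contain $S+h$. The link of $J$ at $S$ is a copy of $f$, plus the $\delta$-spaces $B_h/S$, minus the image of $P$. It is therefore equivalent to zero, and its total $D$ does not depend on $S$. By double counting, the degree of $J$ at a horizontal $i$-space, $i\leq t-2$, is
\[
\frac{D\,|A|^{t-1-i}}{[t-i]}\G{z-i}{t-1-i}.
\]
For $(t-1)$-suitable $z$, these numbers are divisible by the integer $N$ of Proposition~\ref{balance}. Fix such a $z$, and extend the solution by the set that the proposition provides. Its vector is then an integer combination of horizontal blocks in some $Z'\oplus A'$ with $Z'\supseteq Z$. Extending once more, we may assume that $A'$ is the fiber of the solution.

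Write $X=X_0\oplus c$. For $t$-suitable $m$, the space $X_0$ has dimension at least $\dim Z'$ and carries an $\dS_q[t-1,z,m-1]$. Place a copy of our solution over each member of that system. Each embedding of $Z$ in $X_0$ extends to $Z'$, so the union of the copies is a balanced solution without center on $X_0\oplus A'$.

If $\dim H\geq\dim A'+m$, write $H=A'\oplus H''$. Extend the solution by a $(t-1)$-exact subset of $\Hom(X_0,c\oplus H'')$, and then regard $c$ as part of the base. The active spaces are those that meet $c\oplus H$ trivially, so the result is a balanced solution with center $c$.
\end{proof}

Fix $m\geq3k$ such that $\dS_q[t,k,m]$ exists and Lemma~\ref{solve} holds for all tasks.

\begin{proposition}\label{cell}
There is an integer $h_0$ with the following property. Let $\dim X=m$ and $\dim H\geq h_0$. Suppose that we are given at most two tasks, with centers in $X$, whose subspaces of $H$ meet trivially. Then there are solutions $(\cB_i,E_i)$ of these tasks, and a family of horizontal blocks, which together with the $\cB_i$ covers each horizontal $t$-space $T$ exactly $1-\sum_iE_i(T)$ times.
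\end{proposition}

\begin{proof}
If there is no task, decompose $L_t(X,H)$. Otherwise, Lemma~\ref{solve} gives balanced solutions with a common fiber of bounded dimension. Add a field containing $X$ to this fiber. Extend the first solution by $\cG_{t-1}$, and the second, if present, by $\tau_{t-1}+\cG_{t-1}$. Their vectors now have disjoint supports, so the sum $J$ of these vectors satisfies $J\leq1$.

Apply Proposition~\ref{absorb} to $J$, and extend the solutions by the resulting set $C$. The required family is a decomposition of $L_t(X,H)-CJ$. Only finitely many configurations occur up to isomorphism, so one $h_0$ serves for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\F_q^n=Y\oplus H$, where $h_0\leq\dim H<h_0+m!$ and $\dim Y\equiv t-1\pmod{m!}$. For large $n$, Theorem~\ref{kss} gives an $\dS_q[t,m,\dim Y]$ on $Y$. We call its members \emph{cells}.

By Lemma~\ref{equiv}(1), the points of $H$ can be partitioned into a subspace $P_0$ with $\delta\leq\dim P_0<2\delta$ and $\delta$-spaces $P_1,\dots,P_r$. Note that $\dim P_0\equiv n-t+1\pmod\delta$. Task $0$ is $(P_0,f^+)$ for packings and $(P_0,f^-)$ for coverings. For $i\geq1$, task $i$ is $(P_i,0)$. Put $\mu=\mu^\pm(n-t+1)$ accordingly.

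Choose distinct points $c_0,\dots,c_r$ of $Y$. If a cell contains exactly one of them, say $c_i$, give it task $i$ with center $c_i$. Give the other cells no task. Apply Proposition~\ref{cell} in $X\oplus H$ for each cell $X$, and collect all the blocks.

Each horizontal $t$-space $T$ lies over a unique cell. It is covered $1-E(T)$ times, where $E$ is the sum of the vectors in (S2) over the cells with task $0$. A $(t-1)$-subspace of $Y$ not containing $c_0$ lies in exactly one cell through $c_0$. So every link of $E$ at a $(t-1)$-space is zero or a copy of $f^\pm$. Hence
\begin{equation}\label{count}
\sum_T|E(T)|\leq\frac{\mu}{[t]}\G n{t-1}.
\end{equation}

Now let $T\cap H$ be a point of $P_i$, and let $S$ be the projection of $T$ to $Y$. Then $T$ is covered at most once. It is covered unless $c_i\subseteq S$, or the cell through $S+c_i$ contains some other $c_j$. There are $O(q^{(t-2)n})$ cells through two of the chosen points, so there are $O(q^{(t-2)n})$ exceptions in all. The $t$-spaces with $\dim(T\cap H)\geq2$ are not covered, and they also number $O(q^{(t-2)n})$.

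For packings, $E\geq0$, so the blocks form a $q$-packing. By \eqref{count}, its size is at least
\[
\frac1{\G kt}\left(\G nt-\frac\mu{[t]}\G n{t-1}\right)-O(q^{(t-2)n})
=\frac{\G n{t-1}}{\G k{t-1}}\cdot\frac{[n-t+1]-\mu}{[\delta]}-O(q^{(t-2)n}).
\]
The main term is the Johnson bound. For coverings, $E\leq0$. We add one block for each uncovered $t$-space, and the same computation, with $-\mu$ replaced by $\mu$, gives the Sch\"onheim bound up to $O(q^{(t-2)n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
Let $t=2$ and $N=m!$. Let $W$ be a space of dimension $w>h_0$, with $w$ so large that $\mu=\mu^\pm(w-1)$ has reached its limit. Write $W=c_0\oplus H$, where $c_0$ is a point. For large $n\equiv w\pmod N$, write $\F_q^n=Y\oplus H$ with $c_0\subseteq Y$. Choose cells and tasks as above. Since $Y$ is large, we can choose $c_1,\dots,c_r$ so that no cell contains three of $c_0,\dots,c_r$.

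This time, every cell through $c_i$ receives task $i$. The center is $c_i$, except in the cell through $c_i$ and $c_0$, where it is $c_0$. Each cell has at most two tasks, so Proposition~\ref{cell} applies.

The cells through $c_i$ partition the points of $Y$ other than $c_i$. By our choice of centers, every point outside $W$ is active for task $i$ in exactly one cell, and no point of $W$ is. Consequently, the blocks cover no $2$-subspace of $W$, and they cover every other $2$-space $T$ exactly $1-E(T)$ times. Moreover, $E$ has degree $\pm\mu$ at each point outside $W$ and degree $0$ at each point of $W$. So the total of $E$ is $\pm\mu([n]-[w])/[2]$.

Now add an optimal $q$-packing, or an optimal $q$-covering design, on $W$. Define
\begin{align*}
e^+(n)&=[n]\bigl([n-1]-\mu\bigr)-[k][k-1]\,\cA_q(n,2k-2,k),\\
e^-(n)&=[k][k-1]\,\cC_q(n,k,2)-[n]\bigl([n-1]+\mu\bigr).
\end{align*}
These are nonnegative integers, equal to $[k][k-1]$ times the gaps in \eqref{johnson}. Our construction shows that $e^\pm(n)\leq e^\pm(w)$ for all large $n\equiv w\pmod N$. In a given residue class, choose $w$ so that $e^\pm(w)$ is least among all sufficiently large $w$. Then $e^\pm(n)=e^\pm(w)$ for all large $n$ in that class.
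\end{proof}

\section{Related results}\label{sec:related}

Let $r$ be the remainder of $n-t+1$ modulo $\delta$. For $\delta>[r]$, N\u{a}stase and Sissokho~\cite{NS} proved that an optimal partial spread has $q^\delta[r]$ holes. In this range, Theorem~\ref{main} becomes
\[
\cA_q(n,2\delta,k)=\frac{\G nt}{\G kt}-\frac{q^\delta[r]}{[t]\G kt}\G n{t-1}-O(q^{(t-2)n}).
\]
The condition always holds for $\delta=2$, so this formula covers all codes of distance~$4$. For coverings, Theorem~\ref{main} is explicit for all parameters.

The exponent $t-2$ cannot be lowered in general. Counting blocks through each $(t-2)$-space gives
\[
\cA_q(n,2\delta,k)\leq\frac{\G n{t-2}}{\G k{t-2}}\,\cA_q(n-t+2,2\delta,\delta+1).
\]
Take $\delta=2$ and $n-t+2\equiv5\pmod6$. The Johnson bound for the last factor is $\G{n-t+2}2/[3]$, which is not an integer. Rounding it down costs a positive multiple of $q^{(t-2)n}$. The same example works for coverings.

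Kiermaier and Kurz~\cite{KK20} used divisible codes to sharpen the rounding in the Johnson bound. Theorem~\ref{main} shows that no refinement, by any method, can gain more than $O(q^{(t-2)n})$.

If $k-1$ divides $w-1$, then $E=0$ in the proof of Theorem~\ref{periodic}. That proof therefore yields the following.

\begin{corollary}
For each $q$ and $k\geq3$, there are integers $N$ and $w_0$ such that every $\dS_q[2,k,w]$ with $w\geq w_0$ is a subsystem of an $\dS_q[2,k,n]$ for all sufficiently large $n\equiv w\pmod N$.
\end{corollary}

\section{Discussion and open problems}\label{sec:conc}

Theorem~\ref{periodic} shows that the optimal sizes for $t=2$ are eventually polynomials in $q^n$ on residue classes. The proof does not compute their constant terms. For packings, the linear terms depend on optimal partial spreads, and these are not known in all cases. For larger $t$, we expect the same structure.

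\begin{conjecture}
For fixed $q$, $t$, and $k$, there is an integer $N$ such that $\cA_q(n,2\delta,k)$ and $\cC_q(n,k,t)$ are eventually polynomials in $q^n$ on each residue class of $n$ modulo~$N$.
\end{conjecture}

To find the next term, one would need an analog of Proposition~\ref{links} for links at $(t-2)$-spaces. The $t$-spaces in such a link need not all play the same role, and this imposes compatibility conditions that do not arise here.

Our thresholds on $n$ are enormous. We have therefore made no progress on small parameters. In particular, we do not prove the conjecture of~\cite{BEOVW} that $\dS_2[2,3,n]$ exists for every prime $n\geq13$ with $n\equiv1\pmod6$. The existence of $\dS_q[2,3,7]$ also remains open for every $q$; see~\cite{Kurz}.

\begin{thebibliography}{99}

\bibitem{Beu} A.~Beutelspacher, Partial spreads in finite projective spaces and partial designs, \emph{Math. Z.} 145 (1975), 211--229.

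\bibitem{BE} S.~R. Blackburn and T.~Etzion, The asymptotic behavior of Grassmannian codes, \emph{IEEE Trans. Inform. Theory} 58 (2012), 6605--6609.

\bibitem{BEOVW} M.~Braun, T.~Etzion, P.~R.~J. \"Osterg{\aa}rd, A.~Vardy, and A.~Wassermann, Existence of $q$-analogs of Steiner systems, \emph{Forum Math. Pi} 4 (2016), e7; arXiv:1304.1462.

\bibitem{CCLW} Y.~M. Chee, C.~J. Colbourn, A.~C.~H. Ling, and R.~M. Wilson, Covering and packing for pairs, \emph{J. Combin. Theory Ser. A} 120 (2013), 1440--1449.

\bibitem{Del} P.~Delsarte, Bilinear forms over a finite field, with applications to coding theory, \emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.

\bibitem{EV11a} T.~Etzion and A.~Vardy, Error-correcting codes in projective space, \emph{IEEE Trans. Inform. Theory} 57 (2011), 1165--1173.

\bibitem{EV11b} T.~Etzion and A.~Vardy, On $q$-analogs of Steiner systems and covering designs, \emph{Adv. Math. Commun.} 5 (2011), 161--176.

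\bibitem{FY} A.~Frumkin and A.~Yakir, Rank of inclusion matrices and modular representation theory, \emph{Israel J. Math.} 71 (1990), 309--320.

\bibitem{Gab} E.~M. Gabidulin, Theory of codes with maximum rank distance, \emph{Probl. Inf. Transm.} 21 (1985), 1--12.

\bibitem{Kee} P.~Keevash, The existence of designs, arXiv:1401.3665.

\bibitem{KSS} P.~Keevash, A.~Sah, and M.~Sawhney, The existence of subspace designs, \emph{Proc. Lond. Math. Soc.} (2025); arXiv:2212.00870.

\bibitem{KK20} M.~Kiermaier and S.~Kurz, On the lengths of divisible codes, \emph{IEEE Trans. Inform. Theory} 66 (2020), 4051--4060.

\bibitem{KK08} R.~K\"otter and F.~R. Kschischang, Coding for errors and erasures in random network coding, \emph{IEEE Trans. Inform. Theory} 54 (2008), 3579--3591.

\bibitem{Kurz} S.~Kurz, Alpha-points of a putative binary $q$-analog of the Fano plane, arXiv:2611.30333.

\bibitem{NS} E.~L. N\u{a}stase and P.~A. Sissokho, The maximum size of a partial spread in a finite projective space, \emph{J. Combin. Theory Ser. A} 152 (2017), 353--362.

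\bibitem{RCS} D.~K. Ray-Chaudhuri and N.~M. Singhi, $q$-Analogues of $t$-designs and their existence, \emph{Linear Algebra Appl.} 114/115 (1989), 57--68.

\bibitem{SKK} D.~Silva, F.~R. Kschischang, and R.~K\"otter, A rank-metric approach to error control in random network coding, \emph{IEEE Trans. Inform. Theory} 54 (2008), 3951--3967.

\bibitem{Wil} R.~M. Wilson, Constructions and uses of pairwise balanced designs, \emph{Math. Centre Tracts} 55 (1974), 18--41.

\bibitem{XF} S.-T. Xia and F.-W. Fu, Johnson type bounds on constant dimension codes, \emph{Des. Codes Cryptogr.} 50 (2009), 163--172.

\end{thebibliography}

\end{document}
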